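\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bX}{\mathbb X}
\newcommand{\bF}{\mathbb F}
\newcommand{\bA}{\mathbb A}
\newcommand{\bG}{\mathbb G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

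\title[Sharp inviscid limit for rough vorticity]{Sharp inviscid limit and Prandtl expansion for rough vorticity away from the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the vanishing viscosity limit in the half-plane with the no-slip condition, for rough initial vorticity supported away from the boundary. For bounded vorticity and a short time, we show that the $L^p$ distance between the Navier--Stokes and Euler velocities is, to leading order, $\nu^{1/(2p)}$ times the norm of the Prandtl corrector, for every $1<p<\infty$. The previous bound was $\nu^{1/(4p)-Ct}$, for $p\ge2$. The remainder in the Prandtl expansion is $O(\nu^{1/2-(Ct-1/p)_+})$ in $L^p$, $1<p\le\infty$, and this exponent is optimal up to the value of $C$. Along subsequences, the expansion also holds for $L^2$ vorticity and for vortex sheets of one sign. The proof uses a confinement estimate that is critical in $L^2$, and a Lipschitz stability estimate for Yudovich flows with loss of integrability.
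\end{abstract}

\maketitle

\section{Introduction}

We consider the Navier--Stokes equations with small viscosity $\nu$ in $\R^2_+=\{z=(x,y):y>0\}$,
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\pa_tU-\nu\Delta U+U\cdot\nabla U+\nabla\pi=0,\qquad \dv U=0,\\
&U|_{y=0}=0,\qquad U|_{t=0}=U_0,
\end{aligned}\right.
\end{equation}
where $U=(u,v)$ is the velocity and $\omega=\pa_xv-\pa_yu$ is the vorticity. Let $K(z)=(-y,x)/(2\pi|z|^2)$, and let $\cK[f]$ be the convolution of $K$ with the extension of $f$ that is odd in $y$. The initial velocity is $U_0=\cK[\omega_0]\in L^2$, and $U$ is the Leray solution. The tangential component of $U_0$ need not vanish on the wall. The question is how well $U$ is described by the Euler equations
\begin{equation}\label{Euler}
\pa_tU^e+U^e\cdot\nabla U^e+\nabla\pi^e=0,\qquad \dv U^e=0,\qquad v^e|_{y=0}=0,\qquad U^e|_{t=0}=U_0,
\end{equation}
when $\omega_0$ has no smoothness.

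We first recall what is known without a boundary. For vortex patches, Constantin and Wu \cite{CW} obtained the rate $\nu^{1/2}$ in $L^2$, and Abidi and Danchin \cite{AD} found the optimal rate. For general bounded vorticity, Chemin \cite{Chemin} proved a rate whose exponent starts at $\frac12$ and decreases with time; see also Seis \cite{Seis}. Constantin, Drivas and Elgindi \cite{CDE} proved strong convergence of the vorticity in this class. Point vortices were treated by Gallay \cite{Gallay}.

A wall creates a boundary layer. Given the slip velocity $g=u^e|_{y=0}$, the Prandtl corrector $u^P=u^P[g](t,x,Y)$ solves
\begin{equation}\label{Prandtl}
\left\{\begin{aligned}
&\pa_tu^P-\pa_Y^2u^P+(g+u^P)\pa_xu^P+u^P\pa_xg-\Big(Y\pa_xg+\int_0^Y\pa_xu^P\,dZ\Big)\pa_Yu^P=0,\\
&u^P|_{t=0}=0,\qquad u^P|_{Y=0}=-g,\qquad u^P|_{Y=\infty}=0,
\end{aligned}\right.
\end{equation}
and one expects the remainder
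\begin{equation}\label{defR}
R(t,x,y)=U-U^e-\big(u^P(t,x,y/\sqrt\nu),0\big)
\end{equation}
to be small. For a short time this was proved by Sammartino and Caflisch \cite{SC} for analytic data, and by Maekawa \cite{Maekawa} for smooth vorticity supported away from the wall. Direct proofs of the inviscid limit were given in \cite{NN} for analytic data and in \cite{KVW} for data that are analytic near the wall and Sobolev regular elsewhere. The expansion for the latter class is in \cite{KNVW}. Wang, Yue and Zhang used matched expansions to handle smooth patches (see the account in \cite{HWYZ}) and, recently, a point vortex \cite{WYZ}. For vortex sheets, Sueur \cite{Sueur} gave conditional criteria of Kato type.

The closest work is that of Huang, Wang, Yue and Zhang \cite{HWYZ}. For $\omega_0\in L^\infty_c$ supported away from the wall, they proved on a short time interval that
\begin{equation}\label{old}
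\|U(t)-U^e(t)\|_{L^p}\le C\nu^{\frac1{4p}-C't},\qquad 2\le p<\infty,
\end{equation}
by combining uniform bounds with a Kato type criterion. They also state in a comment, without a rate, that $R\to0$ in $L^\infty$.

\subsection{Main results}

Our first theorem replaces \eqref{old} by an asymptotic formula. Throughout, $c_*>0$ is an absolute constant, $\omega_0\neq0$, and $u^P$ is the solution of \eqref{Prandtl}, analytic in $x$, that is constructed in Section \ref{sec:near}.

\begin{theorem}\label{thm:main}
Let $\omega_0\in L^\infty_c(\R^2_+)$ be supported in $\{y\ge d\}$ with $d>0$, let $U^e$ be the Yudovich solution of \eqref{Euler}, and set $T_0=c_*(\|\omega_0\|_{L^\infty}+d^{-2}\|\omega_0\|_{L^1})^{-1}$. For $1<p\le\infty$, $0<\tau\le T_0$ and all small $\nu$,
\begin{equation}\label{main1}
\sup_{0<t\le\tau}\|R(t)\|_{L^p}\le C\nu^{\frac12-(\frac{\tau}{4T_0}-\frac1p)_+},\qquad
\sup_{0<t\le T_0}\|R(t)\|_{L^\infty(y\le d/5)}\le C\nu^{\frac12},
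\end{equation}
where $C$ depends only on $\omega_0,d,p,\tau$. In particular, for every $1<p<\infty$ and uniformly in $0<t\le T_0$,
\begin{equation}\label{main2}
\|U(t)-U^e(t)\|_{L^p}=\nu^{\frac1{2p}}\|u^P(t)\|_{L^p(dx\,dY)}+O\big(\nu^{\min\{\frac12,\frac14+\frac1p\}}\big).
\end{equation}
\end{theorem}

The expansion does not require the vorticity to be bounded. We write $\omega_0^-$ for the negative part of $\omega_0$.

\begin{theorem}\label{thm:rough}
Let $\omega_0$ be a finite measure with compact support in $\{y\ge d\}$, such that $\omega_0^-\in L^2$ and $U_0\in L^2$. Set $T_1=c_*d^2(\|\omega_0\|_{\mathcal M}+d\|\omega_0^-\|_{L^2})^{-1}$. For every sequence $\nu\to0$ there are a subsequence and a weak solution $U^e\in L^\infty(0,T_1;L^2)$ of \eqref{Euler}, with vorticity supported in $\{y\ge d/2\}$, such that
\[
\sup_{0<t\le T_1}\big(\|R(t)\|_{L^p}+\|R(t)\|_{L^\infty(y\le d/5)}\big)\to0
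\]
for $1<p<2$. This holds for $1<p<\infty$ if $\omega_0\in L^2$, and for $1<p\le\infty$ if $\omega_0\in L^q$ with $q>2$.
\end{theorem}

The loss in \eqref{main1} and the exponent $2$ in Theorem \ref{thm:rough} are both necessary, in the following sense.

\begin{theorem}\label{thm:sharp}
\textup{(1)} There are $\omega_0$ as in Theorem \ref{thm:main} and $c_1,t_1>0$ such that, if $0<t\le t_1$ and $0\le1/p\le c_1t$, then
$\|R(t)\|_{L^p}\ge\nu^{\frac12-(c_1t-\frac1p)}$ for all small $\nu$.

\textup{(2)} Let $1\le q<2$. There are $\omega_0^n\in C_c^\infty(\{y>1\})$, bounded in $L^1\cap L^q$, and times $t_n\to0$ at which the support of the corresponding Euler vorticity meets $\{y<\frac12\}$.
\end{theorem}

We add some comments.

\begin{itemize}
\item The error in \eqref{main2} is $o(\nu^{1/(2p)})$. The leading coefficient is positive unless $u^e(t,\cdot,0)\equiv0$. Since $\int u^e(t,x,0)\,dx=\int\omega_0$, the rate $\nu^{1/(2p)}$ is exact at every $t\in(0,T_0]$ when $\int\omega_0\ne0$. In the energy norm it is $\nu^{1/4}$, against $\nu^{1/8-C't}$ in \eqref{old}.

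\item The exponent $\frac12$ in \eqref{main1} cannot be raised. For $\phi\in C_c^\infty(\R^2)$, the field $U-U^e$ is orthogonal to $\nabla\phi$, so
\[
\int R\cdot\nabla\phi\,dz=-\sqrt\nu\int_\R\Big(\int_0^\infty u^P\,dY\Big)\pa_x\phi(x,0)\,dx+O(\nu).
\]
If $U_0$ slips on the wall, the inner integral is not identically zero for small $t$ (Remark \ref{rem:small}).

\item Theorem \ref{thm:rough} covers every compactly supported $L^2$ vorticity and every finite energy vortex sheet of one sign with compact support in the open half-plane. By reflection in $x$, the roles of the two signs can be exchanged. We pass to a subsequence because uniqueness for \eqref{Euler} is not known in these classes.

\item Two restrictions of \cite{HWYZ} remain: the time is short, and $\omega_0$ vanishes near the wall. Theorem \ref{thm:sharp}(2) shows that for $q<2$ the $L^q$ norm does not keep the vorticity away from the wall. It does not show that the inviscid limit fails.
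\end{itemize}

\subsection{Outline of the proof}

Let $T$ be $T_0$ or $T_1$, and $L=d/20$. Replace $U$ by $\frac TLU(Tt,Lz)$ and $\nu$ by $\nu T/L^2$. The time interval becomes $[0,1]$, and if $c_*$ and $\nu$ are small, then
\begin{equation}\label{H}
\supp\omega_0\subset\{y\ge20\},\qquad \|\omega_0\|_{\mathcal M}+\|\omega_0^-\|_{L^2}\le\delta,\qquad 0<\nu\le\delta,
\end{equation}
with $\delta$ as small as we like. Put $\eps=\sqrt\nu$. Extend $U$ by zero to $\R^2$, and let $\zeta$ solve the linear problem
\begin{equation}\label{zeta}
\pa_t\zeta+U\cdot\nabla\zeta=\nu\Delta\zeta\quad\text{in }\R^2,\qquad \zeta|_{t=0}=\omega_0 .
\end{equation}
Fix a smooth $\chi:\R\to[0,1]$ with $\chi(y)=1$ for $y\le5$ and $\chi(y)=0$ for $y\ge6$, and set
\[
U^I=(u^I,v^I)=\cK[(1-\chi)\zeta],\qquad g_\zeta=u^I|_{y=0},\qquad W=U-K*\zeta .
\]
The key step is an expansion of $U$ around $U^I$. It makes no reference to an Euler solution.

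\begin{proposition}\label{prop:key}
Let $\omega_0\in L^\infty_c$ satisfy \eqref{H}, with $\delta$ smaller than an absolute constant. Then, for $0<t\le1$ and $1<p\le\infty$,
\begin{gather}
\big\|U-U^I-\big(u^P[g_\zeta](t,x,y/\eps),0\big)\big\|_{L^p(\R^2_+)}\le C_p\,\eps,\label{key1}\\
\|W\|_{L^\infty(\R^2)}\le C\delta,\qquad \|\zeta\|_{L^1(y\le16)}\le Ce^{-c/\nu}.\label{key2}
\end{gather}
Here $c$ and $C$ are absolute constants, and $C_p$ depends only on $p$.
\end{proposition}

The constants depend neither on $\|\omega_0\|_{L^\infty}$ nor on the energy. The proposition is therefore uniform for positive vortices concentrated at any scale.

Away from the wall we show that $\zeta$ travels with finite speed, up to an exponentially small tail. We use the symmetrization familiar from the confinement of nonnegative vorticity \cite{Marchioro,ISG,CFW}, with an induction on scales that accommodates a negative part in $L^2$. Near the wall we follow \cite{Maekawa,HWYZ} in separating the two vorticities by a strip where both are exponentially small, and in using analyticity in $x$ with a Gaussian weight in $y$. The self-similar form of this weight appears in \cite{WYZ}. Our unknown, however, is the combination of velocities that underlies Ukai's formula \cite{Ukai}. It satisfies a Dirichlet problem that becomes \eqref{Prandtl} at $\eps=0$, so one bilinear estimate handles both systems and their difference.

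To deduce Theorem \ref{thm:main} we compare the stochastic trajectories of $U$ with those of $U^e$. The usual Osgood argument lowers the exponent of $\nu$. We lower the integrability exponent instead, and keep the rate.

Section \ref{sec:stab} derives Theorems \ref{thm:main} and \ref{thm:rough} from Proposition \ref{prop:key}. Section \ref{sec:unif} reduces that proposition to three estimates, which are proved in Sections \ref{sec:near}--\ref{sec:BS}. Appendix \ref{app:tech} collects standard facts, and Appendix \ref{app:sharp} proves Theorem \ref{thm:sharp}.

\section{Stability of the outer flow}\label{sec:stab}

\subsection{The slip velocity}

Let $D=-i\pa_x$ and $\square_k=\varphi(D-k)$ for $k\in\mathbb Z$, where $\varphi\in C_c^\infty(-1,1)$ and $\sum_k\varphi(\cdot-k)=1$. Write $\jb k=1+|k|$ and
\[
|f|_k=\|\square_kf\|_{L^1_x},\qquad \|g\|_{\bG}=\sum_ke^{|k|/2}\sup_{0<t\le1}|g(t)|_k,\qquad \|g\|_{\bG^1}=\|g\|_\bG+\|\pa_tg\|_\bG .
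\]
The next statement is proved in Section \ref{sec:near}.

\begin{proposition}\label{prop:P}
There are $\delta_P,\beta>0$ such that \eqref{Prandtl} has a solution $u^P[g]$ on $[0,1]$ whenever $\|g\|_{\bG^1}\le\delta_P$, with $u^P[0]=0$. For two such data and any $0<\theta\le1$,
\[
\|(u^P[g]-u^P[g'])(t,\cdot,Y)\|_{L^1_x\cap L^\infty_x}\le Ce^{-\beta Y^2/t}\big(\theta^{-1}\|g-g'\|_\bG+\theta\|\pa_t(g-g')\|_\bG\big).
\]
\end{proposition}

Let $P_y$ be the Poisson kernel, and define the $L^1_x$-valued function $\Phi_k(z')=(1-\chi(y'))\square_kP_{y'}(\cdot-x')$. By the Biot--Savart law and Lemma \ref{lem:mult},
\begin{equation}\label{Phi}
\square_kg_\zeta=\jb{\zeta,\Phi_k},\qquad \sup_{z'}\|\nabla^j\Phi_k(z')\|_{L^1_x}\le C_je^{-|k|}\quad(j\ge0).
\end{equation}
Since $K$ is odd, \eqref{zeta} gives
\begin{equation}\label{sym}
\frac d{dt}\jb{\zeta,\phi}=\frac12\iint K(z-z')\cdot\big(\nabla\phi(z)-\nabla\phi(z')\big)\zeta(z)\zeta(z')+\jb{\zeta,W\cdot\nabla\phi+\nu\Delta\phi}.
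\end{equation}
Hence, whenever $|W|\le1$,
\begin{equation}\label{Lip}
\|\zeta(t)\|_{\mathcal M}\le\delta,\qquad |\jb{\zeta(t)-\zeta(s),\phi}|\le C\delta|t-s|\,\|\nabla\phi\|_{W^{1,\infty}}.
\end{equation}
By duality this extends to Banach-valued $\phi$, so \eqref{Phi} and \eqref{Lip} imply
\begin{equation}\label{gzeta}
\|g_\zeta\|_{\bG^1}\le C\delta .
\end{equation}
In particular $u^P[g_\zeta]$ is defined.

\subsection{Proof of Theorem \ref{thm:main}}

After scaling, $T_0=1$, \eqref{H} holds, and $\|\omega_0\|_{L^\infty}\le\delta$. Extend $U^e$ to the plane by reflection. By \eqref{key2} and \eqref{Kinf}, $|U|+|U^e|\le1$. Thus $\omega^e=\curl U^e$, regarded as a function on $\R^2_+$, is supported in $\{y\ge19\}$, and $g^e=u^e|_{y=0}$ also satisfies \eqref{gzeta}. In this proof $C_*$ is an absolute constant, and other constants may depend on $\omega_0$.

Let $a$ be a random point with density $|\omega_0|/\|\omega_0\|_{L^1}$, and let $B$ be an independent Brownian motion. Define
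\[
dX_t=U(t,X_t)\,dt+\sqrt{2\nu}\,dB_t,\qquad dX_t^e=U^e(t,X^e_t)\,dt,\qquad X_0=X^e_0=a .
\]
Both drifts are divergence free, so $X_t$ and $X_t^e$ have densities at most $\delta/\|\omega_0\|_{L^1}$. Moreover,
\begin{equation}\label{rep}
\jb{\zeta(t),\phi}=\|\omega_0\|_{L^1}\E[\sgn\omega_0(a)\,\phi(X_t)],
\end{equation}
and the same holds for $\omega^e$ and $X^e$. Put $E_p(t)=(\E|X_t-X_t^e|^p)^{1/p}$. As in \cite{CDL}, we use the inequality
\begin{equation}\label{LL}
|\phi(z)-\phi(z')|\le C|z-z'|\big(M\nabla\phi(z)+M\nabla\phi(z')\big),
\end{equation}
valid for $\phi\in W^{1,1}_{\rm loc}$ and $z,z'$ outside a null set, where $M$ is the maximal function.

\smallskip
\emph{Step 1: velocities are controlled by trajectories.} We claim the following variant of Loeper's inequality \cite{Loeper}, with $C_p$ locally bounded in $p$:
\begin{equation}\label{Loeper}
\|U^I-U^e\|_{L^p(\R^2_+)}\le C_pE_p,\qquad 1<p<\infty .
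\end{equation}
For a vector field $F\in C_c^\infty(\R^2_+)$, solve $-\Delta\psi=\curl F$ with $\psi|_{y=0}=0$, and put $\phi=(1-\chi)\psi$. The Calder\'on--Zygmund inequality and Poincar\'e's inequality in $0<y<6$ give $\|\nabla\phi\|_{L^{p'}}\le C_p\|F\|_{L^{p'}}$. Also $\int(U^I-U^e)\cdot F=\jb{\zeta-\omega^e,\phi}$. By \eqref{rep}, \eqref{LL} and the density bounds, this is at most $CE_p\|M\nabla\phi\|_{L^{p'}}$, which proves \eqref{Loeper}.

\smallskip
\emph{Step 2: the drift difference.} Let $m=4/\tau\ge4$. For $2\le p<q\le2m$, we claim
\begin{equation}\label{drift}
\big(\E|U(X_t)-U^e(X_t^e)|^p\big)^{1/p}\le C_m(\eps+E_p)+\frac{C_*\delta}{1/p-1/q}E_q .
\end{equation}
Since $|U|\le1$, the event $X_t\in\{y\le10\}$ has probability at most $Ce^{-c/\nu}$. On $\{y>10\}$, \eqref{key1} and Proposition \ref{prop:P} give $|U-U^I|\le C\eps$. With \eqref{Loeper} and the density bound, the contribution of $(U-U^e)(X_t)$ is therefore at most $C_m(\eps+E_p)$.

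For the contribution of $U^e(X_t)-U^e(X^e_t)$, let $1/r=1/p-1/q$, so that $r>2$. Then
\[
\|M\nabla U^e\|_{L^r}\le Cr\|\omega_0\|_{L^r}\le Cr\delta^{1-1/r}\|\omega_0\|_{L^1}^{1/r}
\]
with $C$ absolute. By the density bounds, the random variables $M\nabla U^e(X_t)$ and $M\nabla U^e(X^e_t)$ have $L^r$ norm at most $Cr\delta$. Now \eqref{LL} and H\"older's inequality give \eqref{drift}.

\smallskip
\emph{Step 3: loss of integrability.} Inequality \eqref{drift} has the form of a Cauchy estimate in the parameter $1/p$, so we can use the weighted supremum of the abstract Cauchy--Kovalevskaya theorem \cite{Nishida}. (Decreasing integrability exponents are used in a different way in \cite{CDE}.) Let $\tilde E_p=e^{-C_mt}E_p$. Integrating \eqref{drift}, adding the noise and using Gronwall's lemma, we get
\[
\tilde E_p(t)\le C_m\eps+C_*\delta\int_0^t\frac{\tilde E_{q(s)}(s)}{1/p-1/q(s)}\,ds
\]
for any continuous choice of $q(s)\in(p,2m]$. Set
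\[
\ell(p,t)=\frac1p-\frac1{2m}-\frac t{16},\qquad N=\sup\{\ell(p,t)\tilde E_p(t):p\ge2,\ t\le1,\ \ell(p,t)>0\}<\infty .
\]
Choose $q(s)$ so that $1/p-1/q(s)=\ell(p,s)/2=\ell(q(s),s)$. Then
\[
\tilde E_p(t)\le C_m\eps+4C_*\delta N\int_0^t\ell(p,s)^{-2}ds\le C_m\eps+\frac{64C_*\delta N}{\ell(p,t)} .
\]
If $128C_*\delta\le1$, it follows that $N\le C_m\eps$. Since $\ell(m,t)\ge1/(4m)$ for $t\le\tau$,
\begin{equation}\label{Em}
E_m(t)\le C_m\eps,\qquad 0\le t\le\tau=4/m .
\end{equation}
Hence $\|U^I-U^e\|_{L^p}\le C\eps$ for $1<p\le m$. The gradients of $U^I$ and $U^e$ are bounded in $L^m$, so for $m<p\le\infty$ the Gagliardo--Nirenberg inequality gives $\|U^I-U^e\|_{L^p}\le C\eps^{1-2/m+2/p}$. These are the exponents in \eqref{main1}.

\smallskip
\emph{Step 4: the boundary layer.} Take $m=4$ in \eqref{Em} and $(p,q)=(2,4)$ in \eqref{drift}. Then
\[
\E|X_t-X^e_t|+\E|U(X_t)-U^e(X_t^e)|\le C\eps,\qquad t\le1 .
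\]
We have $\pa_t\square_kg_\zeta=\jb{\zeta,U\cdot\nabla\Phi_k+\nu\Delta\Phi_k}$ and $\pa_t\square_kg^e=\jb{\omega^e,U^e\cdot\nabla\Phi_k}$. So \eqref{Phi} and \eqref{rep} give $\|g_\zeta-g^e\|_{\bG^1}\le C\eps$. By Proposition \ref{prop:P} and \eqref{key1},
\begin{equation}\label{Rred}
\|R-(U^I-U^e)\|_{L^p}\le C_p\eps,\qquad 1<p\le\infty,\quad t\le1 .
\end{equation}
For $y\le4$, the function $z'\mapsto(1-\chi(y'))\cK[\delta_{z'}](z)$ is uniformly Lipschitz, so $|U^I-U^e|\le C\eps$ there. This proves \eqref{main1}. Taking $\tau=T_0$ and changing variables in the norm of $u^P$ gives \eqref{main2}. \qed

\subsection{Proof of Theorem \ref{thm:rough}}

Scale so that $T_1=1$ and \eqref{H} holds. Mollify $\omega_0$ with nonnegative kernels supported in the upper half-plane. The resulting data $\omega_0^n$ satisfy \eqref{H}, and $U_0^n\to U_0$ in $L^2$. For fixed $\nu$, therefore, $U^n\to U$ in $C([0,1];L^2)$.

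Let $\eta^n$ solve \eqref{zeta} with drift $U^n$ and datum $(\omega^n_0)^-$. For $\phi=(1+|z|^2)^{1/2}$, we have $\frac d{dt}\jb{\eta^n,\phi}\le\|U^n\|_{L^2}\|\eta^n\|_{L^2}+2\nu\delta$. Since $|\zeta^n|\le\zeta^n+2\eta^n$, this and \eqref{Lip} show that $\int|z||\zeta^n|\le C_0$, uniformly in $n,\nu,t$.

Let $\mathcal Z$ be the set of curves of measures that satisfy \eqref{Lip} and this moment bound. By the Arzel\`a--Ascoli theorem, every sequence in $\mathcal Z$ has a subsequence that converges in $\mathcal Z$ against smooth test functions, uniformly in time. By a partition of unity, the same is then true against any continuous Banach-valued function that is $o(|z|)$ at infinity. We apply this to $\Phi_k$ and to $z'\mapsto(1-\chi(y'))\cK[\delta_{z'}]$. The latter is continuous and bounded in $L^\infty(y\le4)$, and continuous in $L^p(\R^2_+)$ for $1<p<2$, where
\begin{equation}\label{Kdelta}
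\|\cK[\delta_{z'}]\|_{L^p}=C_p\,(y')^{2/p-1}.
\end{equation}
Thus, along a convergent sequence, $U^I$ converges in $C([0,1];L^p\cap L^\infty(y\le4))$ for $1<p<2$, and $g_\zeta$ converges in $\bG$ while staying bounded in $\bG^1$. Letting $\theta\to0$ slowly in Proposition \ref{prop:P}, we see that $u^P[g_\zeta]$ converges too.

First let $n\to\infty$. We obtain $\zeta^\nu\in\mathcal Z$ for which \eqref{key1} holds with the given solution $U$, and
\[
\zeta^\nu(0)=\omega_0,\quad\|(\zeta^\nu)^-\|_{L^2}\le\delta,\quad|\zeta^\nu|(\{y<16\})\le Ce^{-c/\nu},\quad\|\zeta^\nu\|_{L^q}\le\|\omega_0\|_{L^q}\ \text{ if }\omega_0\in L^q .
\]
Next extract a subsequence with $\zeta^\nu\to\omega^e$. The limit is supported in $\{y\ge16\}$. With $U^e=\cK[\omega^e]$, the asserted convergence follows for $1<p<2$. If $\omega_0\in L^2$, then $U^I$ is bounded in $L^p$ for all $2<p<\infty$. If $\omega_0\in L^q$ with $q>2$, it is also bounded in a H\"older space. Interpolation gives the remaining cases.

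It remains to check \eqref{Euler}. By \eqref{key1}, $\|U-U^I\|_{L^2}\le C\nu^{1/4}$. So $U^I$ is bounded in $L^2$, and we may replace $U$ by $U^I$ in the weak form of \eqref{NS}. Delort's theorem \cite{Delort} implies the following: if divergence free fields $(u_n,v_n)$ converge weakly in $L^2$ to $(u,v)$, and their curls are bounded measures with negative parts bounded in $L^2$, then $u_nv_n\to uv$ and $u_n^2-v_n^2\to u^2-v^2$ in distributions. Only these two quantities appear against divergence free test fields. We apply the theorem to $U^I(t)$ for each $t$, and conclude by dominated convergence. \qed

\section{Uniform estimates of the velocity}\label{sec:unif}

From now until the appendices, $\omega_0\in L^\infty_c$ satisfies \eqref{H}, and constants are independent of $\omega_0$, $\delta$ and $\nu$. We write $b=\omega-\zeta$ for the vorticity produced by the wall.

\subsection{The boundary layer system}

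Since $-\Delta=(|D|-\pa_y)(|D|+\pa_y)$, the Biot--Savart law reads
\begin{equation}\label{BS}
\cK[F]=(H-|D|\psi,-\pa_x\psi),\quad H(y)=\int_y^\infty e^{-(y'-y)|D|}F\,dy',\quad\psi(y)=\int_0^ye^{-(y-y')|D|}H\,dy'.
\end{equation}
In the variable $Y=y/\eps$ we use the operators
\[
\Lambda_\eps=\eps|D|-\pa_Y,\qquad \cT_\eps F=\int_Y^\infty e^{-\eps(Z-Y)|D|}F(Z)\,dZ,\qquad \cS_\eps F=\int_0^Ye^{-\eps(Y-Z)|D|}F(Z)\,dZ .
\]
On decaying functions $\cT_\eps\Lambda_\eps=I$. Let $h(t,x,Y)$ be the function $H$ of \eqref{BS} for $F=\chi\omega$, evaluated at $y=\eps Y$. Then
\begin{equation}\label{UB}
\eps\chi\omega=\Lambda_\eps h,\qquad \cK[\chi\omega]=(h-\eps|D|\cS_\eps h,\,-\eps\pa_x\cS_\eps h).
\end{equation}
Define the outer velocity and its trace by
\[
V=\chi(y-1)\cK[(1-\chi)\omega],\qquad g=V_1|_{y=0}.
\]
They satisfy
\begin{equation}\label{compat}
V|_{y=0}=(g,0),\qquad\pa_yV_2|_{y=0}=-\pa_xg .
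\end{equation}
On the support of $\chi$ we have $(u,v/\eps)=A^V+\cU_\eps h$, where
\[
A^V=(V_1,\eps^{-1}V_2)|_{y=\eps Y},\qquad \cU_\eps h=(h-\eps|D|\cS_\eps h,\,-\pa_x\cS_\eps h).
\]
Multiply the vorticity equation by $\eps\chi$, apply $\cT_\eps$, and use $\cT_\eps\pa_Y=\eps|D|\cT_\eps-I$. The no-slip condition becomes a Dirichlet condition, and we obtain
\begin{equation}\label{sys}
\left\{\begin{aligned}
&(\pa_t-\pa_Y^2-\eps^2\pa_x^2)h=\cN_\eps(A^V+\cU_\eps h,h)+f,\\
&h|_{Y=0}=-g,\qquad h|_{t=0}=0,
\end{aligned}\right.
\end{equation}
where
\begin{gather*}
\cN_\eps(A,h)=(I-\eps|D|\cT_\eps)(A_2\Lambda_\eps h)-\pa_x\cT_\eps(A_1\Lambda_\eps h),\\
f=\eps\cT_\eps\big(\chi'v\omega-2\nu\chi'\pa_y\omega-\nu\chi''\omega\big).
\end{gather*}
If we set $\eps=0$ and $f=0$ and replace $A^V$ by $A^g=(g,-Y\pa_xg)$, then \eqref{sys} is exactly \eqref{Prandtl}.

\subsection{Functional spaces}

For $0\le\eps\le1$ and $0<\rho,\beta\le\frac1{20}$, let
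\[
w_k(t)=\exp\big(\rho(2-t)\min\{|k|,\eps^{-2}\}\big).
\]
This weight stops growing at frequency $1/\nu$, where viscosity takes over from analyticity. As a result it tolerates errors that are smooth and exponentially small. With suprema over $0<t\le1$ and $Y>0$, define
\[
[F]_a=\sum_k\jb k^a\sup w_k|F|_k,\qquad \|F\|_{(a)}=[e^{\beta Y^2/t}F]_a .
\]
We measure solutions, sources and drifts by
\begin{gather*}
\|h\|_\bX=\|h\|_{(2)}+\|\sqrt t\,\Lambda_\eps h\|_{(3/2)},\qquad
\|F\|_\bF=\sum_k\jb k^2\sup\frac{w_ke^{\beta Y^2/t}|F|_k}{\jb k+\jb k^{1/2}Y/\sqrt t},\\
\|A\|_\bA=[A_1]_2+[\sqrt t\,\pa_YA_1]_0+\inf_{A_2=A'+A''}\big([A'/Y]_{3/2}+[A''/\sqrt t]_1\big).
\end{gather*}
Note that $\|F\|_\bF\le\min\{\|F\|_{(1)},\|\sqrt tF/Y\|_{(3/2)}\}$. By Lemma \ref{lem:mult}(1),
\begin{equation}\label{prod}
\|F_1F_2\|_{(a)}\le C[F_1]_a\|F_2\|_{(a)},\qquad a\ge0 .
\end{equation}
The quantity on which we run the continuity argument is
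\[
Q(\tau)=\tau\sup_{0<t\le\tau}\|W(t)\|_{L^\infty(\R^2)}+\int_0^\tau\|\omega(t)\|_{L^1(1\le y\le2)}\,dt .
\]

\subsection{The main estimates}

\begin{proposition}\label{prop:near}
Fix $\rho,\beta\le\frac1{40}$ and let $0<\eps\le1$. Suppose that $g,V,f$ satisfy \eqref{compat}, and that
\[
\kappa:=\|g\|_{\bG^1}+\sum_{i\le2}[\pa_y^iV]_3+\eps^{-1}\|f\|_\bF
\]
is smaller than a constant depending only on $\rho,\beta$. Let $h\in C([0,1];L^2)\cap L^2(0,1;H^1)$ solve \eqref{sys}, with $A^V+\cU_\eps h$ bounded. Then
\[
\|h\|_\bX\le C\kappa,\qquad\|h-u^P[g]\|_\bX\le C\kappa\eps .
\]
\end{proposition}

\begin{proposition}\label{prop:away}
If $\delta$ is small and $Q(1)\le\delta^{1/2}$, then for $0<t\le1$ and $j\ge0$,
\begin{gather}
\|K*\zeta\|_{L^\infty(y\le17)}\le C\delta,\qquad\|U\|_{L^\infty}\le C(\nu t)^{-1/2},\label{aw1}\\
\|\zeta\|_{L^1(y\le16)}+\|\zeta\|_{L^\infty(y\le15)}+\|yb\|_{L^1(y\ge4)}+\|b\|_{L^\infty(y\ge4)}\le Ce^{-c/(\nu t)},\label{aw2}\\
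\|\nabla^j\omega\|_{L^1(4\le y\le15)}+\|\nabla^j(U\omega)\|_{L^1(4\le y\le15)}\le C_je^{-c/(\nu t)},\label{aw3}
\end{gather}
where $c>0$ is an absolute constant.
\end{proposition}

With this $c$, we fix $\rho=\beta=\min\{\frac1{40},\frac c{100}\}$.

\begin{lemma}\label{lem:vel}
Under the assumptions of Proposition \ref{prop:away}, for $1<p\le\infty$,
\[
\|g\|_{\bG^1}+\sum_{i\le2}[\pa_y^iV]_3\le C\delta,\qquad \|g-g_\zeta\|_{\bG^1}+\|f\|_\bF\le C\nu^2,\qquad\|\cK[(1-\chi)b]\|_{L^p}\le C_p\nu^2 .
\]
\end{lemma}

\subsection{Proof of Proposition \ref{prop:key}}

Assume first that $Q(1)\le\delta^{1/2}$. We check the qualitative hypotheses of Proposition \ref{prop:near}, with $\nu$ fixed. We have $\|h\|_{H^1}\le C_\eps\|\omega\|_{L^2}$. Since $\chi\omega=\curl(\chi U)+\chi'u$, the map $U\mapsto h$ is bounded on $L^2$. So $h\in C([0,1];L^2)$, and $h(0)=0$ because $\chi\omega_0=0$. Finally, $\cK[\chi\omega]=U-\cK[(1-\chi)(\zeta+b)]$ is bounded, by Lemma \ref{lem:qual} and \eqref{aw2}.

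Lemma \ref{lem:vel} gives $\kappa\le C\delta$, and hence $\|h\|_\bX\le C\delta$. By \eqref{UB} and \eqref{TS} below,
\[
\|\omega\|_{L^1(y\le5)}+\|\cK[\chi\omega]\|_{L^\infty}\le C\delta .
\]
In $\R^2_+$ we have
\[
W=\cK[\chi\omega]+\cK[(1-\chi)b]-K*(\chi\zeta)+\big(\cK[(1-\chi)\zeta]-K*((1-\chi)\zeta)\big).
\]
The second and third terms are $O(\nu)$ by Lemma \ref{lem:vel} and \eqref{aw2}. The last is generated by a mass at most $\delta$ lying in $\{y\le-5\}$. In the lower half-plane, $|W|=|K*\zeta|\le C\delta$ by \eqref{aw1}. We have shown that
\begin{equation}\label{boot}
Q(1)\le\delta^{1/2}\quad\Longrightarrow\quad Q(1)\le C\delta .
\end{equation}

For $0<\tau\le1$, the field $\tau U(\tau t,z)$ solves \eqref{NS} with viscosity $\tau\nu$ and initial vorticity $\tau\omega_0$, which still satisfy \eqref{H}. Its value of $Q(1)$ is our $Q(\tau)$. Thus \eqref{boot} holds with $Q(\tau)$ in place of $Q(1)$. By Lemma \ref{lem:qual}, $Q$ is continuous and $Q(0+)=0$. If $C\delta<\delta^{1/2}$, we conclude that $Q(1)\le C\delta$. All the above estimates therefore hold, and \eqref{key2} follows.

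The field in \eqref{key1} equals
\[
(h-u^P[g],0)+(u^P[g]-u^P[g_\zeta],0)+\cK[(1-\chi)b]-\eps(|D|,\pa_x)\cS_\eps h .
\]
The first three terms are $O(\eps)$ in $L^p$, by Propositions \ref{prop:near} and \ref{prop:P} and Lemma \ref{lem:vel}. By Minkowski's inequality and Lemma \ref{lem:mult}(3), the norm of the last term in $L^p(dx\,dy)$ is at most $C_p\eps\sum_k\jb k\int_0^\infty|h|_k\,dZ\le C_p\eps$. \qed

\section{Estimates near the boundary}\label{sec:near}

In this section we prove Propositions \ref{prop:P} and \ref{prop:near}. Constants may depend on $\rho$ and $\beta$, but not on $\eps\in[0,1]$.

\subsection{Linear estimates}

Let $\cD_\eps F$ be the solution of $(\pa_t-\pa_Y^2-\eps^2\pa_x^2)h=F$ with zero initial and boundary values.

\begin{lemma}\label{lem:heat}
$\|\cD_\eps F\|_\bX\le C\|F\|_\bF$.
\end{lemma}

\begin{proof}
Put $\sigma=t-s$. Then $h=\cD_\eps F=\int_0^t\int_0^\infty G(\sigma,Y,Z)e^{\eps^2\sigma\pa_x^2}F(s,Z)\,dZ\,ds$, where the Dirichlet heat kernel satisfies
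\[
|G|+\sqrt\sigma|\pa_YG|\le C\sigma^{-1/2}e^{-(Y-Z)^2/(5\sigma)} .
\]
Since $\min\{|k|,\eps^{-2}\}+\eps^2k^2\ge|k|$, we have
\begin{equation}\label{gain1}
\frac{w_k(t)}{w_k(s)}\big(1+\sqrt\sigma\,\eps\jb k\big)e^{-c\eps^2\sigma k^2}\le Ce^{-c'\sigma\jb k}.
\end{equation}
The Cauchy--Schwarz inequality gives
\begin{equation}\label{gain2}
\frac{Y^2}t+\frac{\sigma Y^2}{2t^2}\le\frac{Y^2}{s+\sigma/2}\le\frac{Z^2}s+\frac{2(Y-Z)^2}\sigma .
\end{equation}
Let $a_k$ be the supremum that appears in the $k$th term of $\|F\|_\bF$. We use Lemma \ref{lem:mult}(2), \eqref{gain1}, \eqref{gain2} and $2\beta\le\frac1{10}$, and integrate in $Z$. This yields
\begin{multline*}
w_k(t)e^{\beta Y^2/t}\big(|h|_k+\jb k^{-1/2}|\Lambda_\eps h|_k\big)\\
\le Ca_k\int_0^t(\sigma\jb k)^{-1/2}e^{-c\sigma\jb k}\Big(\jb k+\jb k^{1/2}\frac{Y+\sqrt\sigma}{\sqrt s}\Big)e^{-\beta\sigma Y^2/(2t^2)}\,ds .
\end{multline*}
The terms with $\jb k$ and $\sqrt\sigma$ in the bracket give bounded integrals. The remaining one is at most $\int_0^tY(s\sigma)^{-1/2}e^{-\beta\sigma Y^2/(2t^2)}ds$. The part $s\ge t/2$ is at most $Ct^{-1/2}\int_0^\infty Y\sigma^{-1/2}e^{-\beta\sigma Y^2/(2t^2)}d\sigma\le C\sqrt t$, and the part $s\le t/2$ is at most $CYe^{-\beta Y^2/(4t)}\le C\sqrt t$. Multiply by $\jb k^2$ and sum over $k$.
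\end{proof}

The boundary value and the initial layer are carried by
\[
\ell_g=\int_0^t\pa_t\Xi(t-s,Y)g(s)\,ds,\qquad\Xi(t,Y)=\operatorname{erfc}\big(Y/(2\sqrt t)\big),
\]
which solves $\pa_t\ell_g=\pa_Y^2\ell_g$ with $\ell_g|_{Y=0}=g$ and $\ell_g|_{t=0}=0$.

\begin{lemma}\label{lem:lift}
For $0<\theta\le1$, $\ \|\ell_g\|_\bX+\|\pa_x^2\ell_g\|_\bF\le C(\theta^{-1}\|g\|_\bG+\theta\|\pa_tg\|_\bG)$.
\end{lemma}

\begin{proof}
Since $\pa_t\Xi\ge0$, we have $|\ell_g|_k\le e^{-Y^2/(4t)}\sup_t|g|_k$. With $r=\theta^2t$, an integration by parts gives
\[
\pa_Y\ell_g=\pa_Y\Xi(r)g(t-r)+\int_0^r\pa_Y\Xi(\sigma)(\pa_tg)(t-\sigma)\,d\sigma+\int_r^t\pa_t\pa_Y\Xi(\sigma)g(t-\sigma)\,d\sigma .
\]
Now $|\pa_Y\Xi(\sigma)|+\sigma|\pa_t\pa_Y\Xi(\sigma)|\le C\sigma^{-1/2}e^{-Y^2/(5t)}$ for $\sigma\le t$. Hence
\[
\sqrt t\,|\pa_Y\ell_g|_k\le Ce^{-Y^2/(5t)}\big(\theta^{-1}\sup_t|g|_k+\theta\sup_t|\pa_tg|_k\big).
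\]
The weight $e^{|k|/2}$ absorbs $w_k$ and all powers of $\jb k$.
\end{proof}

\subsection{Estimate of the nonlinear term}

Let $\Psi(Y)=(a+a'Y/\sqrt t)e^{-\beta Y^2/t}$ with $a\ge a'\ge0$. Then $\Psi(Z)\le C\Psi(Y)$ for $Z\ge Y$, and $\int_Y^\infty\Psi\le C\sqrt t\,\Psi(Y)$. If $|F|_k\le\Psi$, Lemma \ref{lem:mult}(2) therefore gives
\begin{equation}\label{TS}
(t^{-1/2}+\eps\jb k)|\cT_\eps F|_k\le C\Psi(Y),\qquad(t^{-1/2}+\eps\jb k)|\cS_\eps F|_k\le C\Psi(0).
\end{equation}

\begin{lemma}\label{lem:bil}
$\|\cU_\eps h\|_\bA\le C\|h\|_\bX$ and $\|\cN_\eps(A,h)\|_\bF\le C\|A\|_\bA\|h\|_\bX$.
\end{lemma}

\begin{proof}
For $A=\cU_\eps h$, \eqref{TS} gives $[A_1]_2+[A_2/\sqrt t]_1\le C\|h\|_{(2)}$. Also $\pa_YA_1=\eps|D|(h-A_1)-\Lambda_\eps h$. This proves the first bound.

For the second, write $A_2=A'+A''$. By \eqref{prod},
\[
\|A_2\Lambda_\eps h\|_\bF\le C\big([A'/Y]_{3/2}+[A''/\sqrt t]_1\big)\|\sqrt t\Lambda_\eps h\|_{(3/2)},
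\]
and $\eps|D|\cT_\eps$ is bounded on $\bF$ by \eqref{TS}. It remains to estimate $\|\cT_\eps(A_1\Lambda_\eps h)\|_{(2)}$. Put $a_j=\square_jA_1$ and $h_l=\square_lh$, and let $k$ be the output frequency.

If $|l|\le|j|+2$, then $\jb k\le C\jb j$. By \eqref{TS}, these pairs contribute at most $C[A_1]_2\|\sqrt t\Lambda_\eps h\|_{(0)}$.

If $|l|\ge|j|+3$, then $\jb k\le C\jb l$, and the spectra of $h_l$ and $a_jh_l$ lie in the same half-line. On that half-line $|D|=\pm D$, so
\[
\cT_\eps(a_j\Lambda_\eps h_l)=a_jh_l+\cT_\eps\big((\pa_Ya_j\mp\eps Da_j)h_l\big).
\]
By \eqref{TS}, these pairs contribute at most $C([A_1]_1+[\sqrt t\pa_YA_1]_0)\|h\|_{(2)}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:P}}

We use the spaces with $\eps=0$ and parameters $(2\rho,2\beta)$. Clearly $\|A^g\|_\bA\le C\|g\|_\bG$. By Lemmas \ref{lem:heat}--\ref{lem:bil}, if $\|g\|_{\bG^1}\le\delta_P$ is small, the map
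\[
h\mapsto-\ell_g+\cD_0\cN_0(A^g+\cU_0h,h)
\]
is a $\frac12$-contraction of the ball of radius $C\delta_P$ in $\bX$. Its fixed point is $u^P[g]$, and has norm at most $C\|g\|_{\bG^1}$. On this ball, the maps for $g$ and $g'$ differ by at most $\|\ell_{g-g'}\|_\bX+C\|g-g'\|_\bG$. The stability estimate follows from Lemma \ref{lem:lift}. \qed

\begin{remark}\label{rem:small}
The transport terms in \eqref{Prandtl} are pointwise $O(e^{-\beta Y^2/t})$. Hence $u^P=-g(0)\Xi+O(te^{-\beta Y^2/t})$, and $\int_0^\infty u^PdY=-2\sqrt{t/\pi}\,g(0)+O(t^{3/2})$.
\end{remark}

\subsection{Proof of Proposition \ref{prop:near}}

\emph{Step 1: the uniform bound.} We return to the parameters $(\eps,\rho,\beta)$. Since $V_2|_{y=0}=0$, we have $\|A^V\|_\bA\le C\kappa$. The same contraction argument gives a solution $\tilde h$ of
\[
\tilde h=-\ell_g+\cD_\eps\big(\cN_\eps(A^V+\cU_\eps\tilde h,\tilde h)+f-\eps^2\pa_x^2\ell_g\big),\qquad\|\tilde h\|_\bX\le C\kappa .
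\]
It solves \eqref{sys}, and $\|\tilde h\|_{L^2}\le Ct^{1/4}$, $\|\nabla\tilde h\|_{L^2}\le Ct^{-1/4}$, $\|\Lambda_\eps\tilde h\|_{L^\infty}\le Ct^{-1/2}$. The difference $e=h-\tilde h$ has zero initial and boundary values, and its source is
\[
\cN_\eps(A^V+\cU_\eps h,e)+\cN_\eps(\cU_\eps e,\tilde h).
\]
For fixed $\eps>0$, the operators $|D|\cT_\eps$ and $|D|\cS_\eps$ are bounded on $L^2$. So the source has $L^2$ norm at most $C'(\|\nabla e\|_{L^2}+t^{-1/2}\|e\|_{L^2})$, where $C'$ depends on $\eps$ and $h$. The energy inequality and Gronwall's lemma give $e=0$.

\smallskip
\emph{Step 2: comparison with the Prandtl solution.} Let $h^0=u^P[g]$. It was constructed with the parameters $(2\rho,2\beta)$, so in the present norms
\begin{equation}\label{room}
\|(1+Y/\sqrt t)^jh^0\|_{(j)}+\|(1+Y/\sqrt t)^j\sqrt t\,\pa_Yh^0\|_{(j)}\le C_j\kappa,\qquad j\ge0 .
\end{equation}
Put $A^\eps=A^V+\cU_\eps h^0$ and $A^0=A^g+\cU_0h^0$. Both satisfy $[A_1]_3+[A_2/Y]_3\le C$. By Taylor's formula, \eqref{compat}, and the bound for $e^{-y|D|}-I$ in Lemma \ref{lem:mult},
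\begin{equation}\label{Adiff}
\Big[\frac{A_1^\eps-A_1^0}{1+Y}\Big]_2+\Big[\frac{A_2^\eps-A_2^0}{Y(1+Y)}\Big]_2\le C\eps .
\end{equation}
The error made by inserting $h^0$ in \eqref{sys} is $f+\mathcal E$, where
\begin{align*}
\mathcal E={}&(A_2^\eps\Lambda_\eps h^0-A_2^0\Lambda_0h^0)-\eps|D|\cT_\eps(A_2^\eps\Lambda_\eps h^0)-\pa_x\cT_\eps(A_1^\eps\Lambda_\eps h^0-A_1^0\Lambda_0h^0)\\
&-\pa_x(\cT_\eps-\cT_0)(A_1^0\Lambda_0h^0)+\eps^2\pa_x^2h^0 .
\end{align*}
Each term carries a factor $\eps$. In the first and third it comes from \eqref{Adiff} and $\Lambda_\eps-\Lambda_0=\eps|D|$. In the fourth, the kernel of $\cT_\eps-\cT_0$ has norm at most $C\eps\jb k(Z-Y)$ on the $k$th block. The singularity $t^{-1/2}$ of $\pa_Yh^0$ is compensated by the factor $Y$ in $A_2$ in the first two terms, and by the integration in $Z$ in the next two. Thus \eqref{prod}, \eqref{TS} and \eqref{room} give $\|\mathcal E\|_{(1)}\le C\kappa\eps$. Finally,
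\[
h-h^0=\cD_\eps\big(\cN_\eps(A^V+\cU_\eps h,h-h^0)+\cN_\eps(\cU_\eps(h-h^0),h^0)+f+\mathcal E\big).
\]
So $\|h-h^0\|_\bX\le C\kappa\|h-h^0\|_\bX+C\kappa\eps$, and the first term on the right can be absorbed. \qed

\section{Estimates away from the boundary}\label{sec:away}

Here we prove Proposition \ref{prop:away}. Let $\cP_t$ be the solution operator of \eqref{zeta} from time $0$ to time $t$. By Lemma \ref{lem:AD}(1) and \eqref{Kinf}, $\|K*\zeta\|_{L^\infty}\le C\delta(\nu t)^{-1/2}$. This gives the second bound in \eqref{aw1}.

\subsection{Finite speed of propagation}

We now prove the first bound in \eqref{aw1}. The evolution under $\cP_t$ of $\omega_0\mathbf 1_{\{-\delta\le\omega_0<0\}}$ has norm at most $\delta$ in both $L^1$ and $L^\infty$. Its velocity is $O(\delta)$, and we move it into $W$. In this subsection only, $\zeta$ denotes what is left. So $U=K*\zeta+W$ with $|W|\le C\delta^{1/2}$, and $\zeta(0)^-$ is carried by the set $\Sigma=\{\omega_0<-\delta\}$. By \eqref{H}, $|\Sigma|\le1$.

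\begin{lemma}\label{lem:conf}
$\|\zeta(t)\|_{L^1(y\le18)}\le C\delta\nu t$ for $0<t\le1$.
\end{lemma}

Assume the lemma. Since $\|\zeta\|_{L^\infty}\le C\delta/(\nu t)$, \eqref{Kinf} gives $|K*(\zeta\mathbf 1_{y\le18})|\le C\delta$. The rest of $\zeta$ is at distance at least $1$ from $\{y\le17\}$. This proves \eqref{aw1}.

\begin{proof}[Proof of Lemma \ref{lem:conf}]
It suffices to treat $t=1$, since $\tau\zeta(\tau t)$ satisfies the same hypotheses with $(\tau\delta,\tau\nu)$ in place of $(\delta,\nu)$. Use the moving coordinate $s=20-y-t$, and set
\[
s_k=1-2^{-k},\qquad m_k=\sup_{t\le1}\int_{s\ge s_k}|\zeta|\,dz\quad(k\ge0),\qquad m_{-1}=\delta .
\]
Let $k_0\ge2$ be a large and $c_2$ a small absolute constant, and put $C_1=4^{k_0}$. We prove by induction that
\begin{equation}\label{ind}
m_k\le C_1\delta4^{-k}\qquad\text{whenever }4^{k-1}\nu\le c_2 .
\end{equation}
The largest admissible $k$ then gives the lemma, because $\{y\le18\}=\{s\ge1\}$ at $t=1$. For $k\le k_0$, \eqref{ind} is trivial. Assume that it holds up to some $k\ge k_0$, and that $\lambda:=4^k\le c_2/\nu$. Put
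\[
\phi=e^{\lambda(s-s_{k+1})},\qquad s'=s_k+2^{-k-2},\qquad\gamma=e^{-2^{k-2}} .
\]
Then $\phi\le\gamma$ on $\{s\le s'\}$, and this set contains the initial support. Split $K=K^{\rm n}+K^{\rm f}$ with $K^{\rm n}=K\mathbf 1_{|z|\le1/\lambda}$. Everywhere we have $|K^{\rm f}*\zeta|\le\lambda\delta$. At points $z$ with $s\ge s'$, the induction hypothesis gives
\begin{equation}\label{good}
|K^{\rm f}*\zeta(z)|+\lambda\int_{B(z,1/\lambda)}|\zeta|\le2\lambda m_k+\sum_{j=0}^k2^{j+2}m_{j-1}\le CC_1\delta ,
\end{equation}
because $\{s<s_j\}$ is at distance at least $2^{-j-2}$ from $z$ for $j\le k$, and $1/\lambda\le2^{-k-2}$.

Let $\vartheta=\cP_t\mathbf 1_\Sigma$, so that $0\le\vartheta\le1$ and $\int\vartheta\le1$. Consider
\[
I=\int\phi\zeta,\qquad J=\int\phi|\zeta|,\qquad L=\Big(\int\phi^2\vartheta\Big)^{1/2}.
\]
These are bounded on $[0,1]$, since the drift is bounded and the data have compact support. As $\cP_t$ is positive, $\zeta^-\le\cP_t(\zeta(0)^-)\le\vartheta^{1/2}\big(\cP_t[(\zeta(0)^-)^2]\big)^{1/2}$. Therefore
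\begin{equation}\label{JIL}
J\le I+2\delta L .
\end{equation}

Set $\alpha=C(C_1\delta+\delta^{1/2}+c_2)$. To differentiate $I$, we symmetrize the $K^{\rm n}$ term as in \eqref{sym}. The resulting kernel is at most $C\lambda^2\phi(z)\mathbf 1_{|z-z'|\le1/\lambda}$. We use \eqref{good} where $s\ge s'$, and $\phi\le\gamma$ elsewhere. Since $\pa_t\phi=-\lambda\phi$, we get
\begin{equation}\label{Ieq}
I'\le-\lambda I+\alpha\lambda J+C\lambda^2\delta\gamma,\qquad I(0)\le\delta\gamma .
\end{equation}
For $L$ we cannot symmetrize. Instead, \eqref{Kinf} and $\vartheta\le1$ give
\[
\int\phi^2\vartheta|K^{\rm n}*\zeta|\le C\int|\zeta(z')|\phi(z')^2\Big(\int_{B(z',1/\lambda)}\vartheta\Big)^{1/2}dz'\le CJL .
\]
Treating the other terms as before, we find
\begin{equation}\label{Leq}
(L^2)'\le-2\lambda(1-\alpha)L^2+C\lambda JL+C\lambda^2\gamma^2,\qquad L(0)\le\gamma .
\end{equation}
Suppose $\alpha\le\frac14$, and let $\bar J=\sup_tJ$. Then \eqref{Ieq} and \eqref{Leq} give $I\le\alpha\bar J+C\lambda\delta\gamma$ and $L\le C\bar J+C\lambda\gamma$. By \eqref{JIL}, $\bar J\le(\frac14+C\delta)\bar J+C\lambda\delta\gamma$. For small $\delta$ we obtain
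\[
m_{k+1}\le\bar J\le C\delta4^ke^{-2^{k-2}},
\]
with $C$ independent of $k_0$. Choose $k_0$ so that the right side is at most $\delta4^{-k-1}$ for $k\ge k_0$, and then $c_2$ and $\delta$ so that $\alpha\le\frac14$. This closes the induction.
\end{proof}

\subsection{Exponential smallness}

By \eqref{aw1}, $|U|\le C\delta^{1/2}$ on $\{y\le17\}$. Let $\psi(y)\in[0,1]$ be a fixed smooth function whose derivative has compact support in $\{y\le17\}$. For $0<t_0\le1$ and $\lambda=c_3/(\nu t_0)$, the weight
\[
\phi=\exp\big(\lambda(\psi(y)-t/(2t_0))\big)
\]
satisfies $(\pa_t+U\cdot\nabla+\nu\Delta)\phi\le0$, provided $c_3$ and then $\delta$ are small. By Kato's inequality, $|\zeta|$ and $|b|$ are subsolutions of \eqref{zeta}, in $\R^2$ and $\R^2_+$ respectively. Moreover $b$ has zero initial value, and it is integrable by Lemma \ref{lem:qual}.

Take $\psi=1$ for $y\le16$ and $\psi=0$ for $y\ge17$. Testing $|\zeta|$ against $\phi$ gives $\|\zeta(t_0)\|_{L^1(y\le16)}\le\delta e^{-\lambda/2}$.

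Next take $\psi=0$ for $y\le2$ and $\psi=1$ for $y\ge3$. Test $|b|$ against $\varsigma\phi$, where $\varsigma(y)=1-\chi(y+4)$ vanishes for $y\le1$ and equals $1$ for $y\ge2$. We obtain
\[
e^{\lambda/2}\|b(t_0)\|_{L^1(y\ge3)}\le C\int_0^{t_0}\|b\|_{L^1(1\le y\le2)}\,dt\le C(Q(1)+\delta).
\]
Finally, test $|b|$ against truncations of $y\,\varsigma(y-2)$. This gives
\[
\|yb(t_0)\|_{L^1(y\ge4)}\le C\int_0^{t_0}(1+\|U\|_{L^\infty})\|b\|_{L^1(y\ge3)}\,dt .
\]
In view of \eqref{aw1}, we have proved the $L^1$ bounds in \eqref{aw2}, as well as $\|\omega\|_{L^1(3\le y\le16)}\le Ce^{-c/(\nu t)}$.

\subsection{Estimates in the strip $4\le y\le15$}

In $\{y<17\}$, extend $\zeta$ and $\omega$ by zero to negative times, and $U$ by $U_0$. Apply Lemma \ref{lem:AD}(2) after the rescaling $(t,z)\mapsto(t/\nu,z/\nu)$, which makes the viscosity equal to $1$ and preserves $|U|\le1$. Its first part shows that $\zeta$ is pointwise exponentially small for $y\le\frac{31}2$, and $\omega$ for $\frac72\le y\le\frac{31}2$. Its second part then applies to $\omega$. It gives $|\nabla^jU|\le C_j\nu^{-j}$ on $4\le y\le15$ and, after integration over the center of the cylinder,
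\[
\|\nabla^j\omega(t)\|_{L^1(4\le y\le15)}\le C_j\nu^{-j}\sup_{t'\le t}\|\omega(t')\|_{L^1(3\le y\le16)} .
\]
Halving $c$ once absorbs all powers of $\nu$, and \eqref{aw3} follows. Finally, $b$ is exponentially small on the line $y=4$, and it is bounded on $\{y\ge4\}$ by Lemmas \ref{lem:AD}(2) and \ref{lem:qual}. The maximum principle in $\{y>4\}$ gives the last bound in \eqref{aw2}. This completes the proof of Proposition \ref{prop:away}. \qed

\section{Estimates of the outer velocity via the Biot--Savart law}\label{sec:BS}

\begin{proof}[Proof of Lemma \ref{lem:vel}]
(1) We have $\square_k(g-g_\zeta)=\jb{b,\Phi_k}$, with time derivative $\jb{b,U\cdot\nabla\Phi_k+\nu\Delta\Phi_k}$. By \eqref{Phi}, \eqref{aw1} and \eqref{aw2}, $\|g-g_\zeta\|_{\bG^1}\le C\nu^2$. With \eqref{gzeta}, this gives $\|g\|_{\bG^1}\le C\delta$.

(2) Write $(1-\chi)\omega=F_1+F_2$ with $F_1=\chi(y-9)(1-\chi)\omega$. The function $F_1$ is supported in $5\le y\le15$, and $\|F_1\|_{W^{j,1}}\le C_je^{-c/\nu}$ by \eqref{aw3}. The function $F_2$ is supported in $y\ge14$, and $\|F_2\|_{L^1}\le C\delta$. Let $H$ and $\psi$ be given by \eqref{BS} for $F=F_1+F_2$. By Lemma \ref{lem:mult}(2), for $y\le7$ and all $i,n\ge0$,
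\[
|\pa_y^iH|_k\le C_{i,n}\big(e^{-c/\nu}\jb k^{-n}+\delta e^{-3|k|/2}\big).
\]
Since $|\psi|_k\le7\sup_{y\le7}|H|_k$ there and $\pa_y\psi=H-|D|\psi$, it follows that
\[
\sum_{i\le2}\sup_{t,y}|\pa_y^iV|_k\le C\big(e^{-c/\nu}\jb k^{-5}+\delta e^{-|k|}\big).
\]
As $w_k\le\min\{e^{2\rho/\nu},e^{2\rho|k|}\}$ and $\nu\le\delta$, the bound for $V$ follows.

(3) The source $f$ vanishes for $\eps Y\ge6$, and $|f|_k\le C\jb k^{-3}e^{-c/(\nu t)}$ by \eqref{aw3}. On its support,
\[
w_ke^{\beta Y^2/t}\le e^{(2\rho+36\beta)/(\nu t)}\le e^{c/(2\nu t)} .
\]
Hence $\|f\|_\bF\le\|f\|_{(1)}\le C\nu^2$.

(4) The bound for $\cK[(1-\chi)b]$ follows from \eqref{aw2}, by \eqref{Kinf} if $p=\infty$ and by \eqref{Kdelta} if $1<p<2$. Interpolation gives the other values of $p$.
\end{proof}

\appendix

\section{Technical lemmas}\label{app:tech}

Splitting the integral at a suitable radius gives the standard inequality
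\begin{equation}\label{Kinf}
\big\||K|*|F|\big\|_{L^\infty}\le C\|F\|_{L^1}^{1/2}\|F\|_{L^\infty}^{1/2}.
\end{equation}

\begin{lemma}\label{lem:mult}
Let $\pa$ stand for $\pa_x$ or $|D|$, and let $y\ge0$ and $0\le\sigma\le1$.

\textup{(1)} $\|\square_kF\|_{L^\infty}\le C|F|_k$, and $|F_1F_2|_k\le C\sum_{|j+l-k|\le3}|F_1|_j|F_2|_l$.

\textup{(2)} We have
\begin{gather*}
|\pa F|_k\le C\jb k|F|_k,\qquad|e^{\sigma\pa_x^2}F|_k\le Ce^{-c\sigma k^2}|F|_k,\qquad|(e^{-y|D|}-I)F|_k\le Cy\jb k|F|_k,\\
|e^{-y|D|}F|_k\le|F|_k,\qquad\text{and}\qquad|e^{-y|D|}F|_k\le Ce^{-y|k|/4}|F|_k\ \text{ if }|k|\ge3 .
\end{gather*}

\textup{(3)} $\|\pa e^{-y|D|}\square_kF\|_{L^p(\R^2_+)}\le C_p\jb k|F|_k$ for $1<p\le\infty$.
\end{lemma}

\begin{proof}
Part (1) is Bernstein's inequality together with the addition of spectra. A symbol in $H^1(\R)$ has an integrable kernel, so a symbol $a$ satisfies $|a(D)F|_k\le C\|a\|_{W^{1,\infty}(k-2,k+2)}|F|_k$. This gives (2), since $\|P_y\|_{L^1}=1$ and $e^{-y|D|}-I=-\int_0^y|D|e^{-s|D|}ds$. For (3), use (1) and (2) when $y\le1$, and $\|\pa P_y\|_{L^p_x}\le Cy^{-2+1/p}$ when $y\ge1$.
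\end{proof}

The next lemma recalls classical facts. The smoothing bound in (1) is Nash's; see \cite{CL}. Part (2) consists of the local boundedness estimate for parabolic equations and Serrin's interior regularity argument \cite{Serrin}.

\begin{lemma}\label{lem:AD}
Let $A$ be a bounded, divergence free vector field.

\textup{(1)} The solution operator of $\pa_tF+A\cdot\nabla F=\nu\Delta F$ in $\R^2$ is positive and contracts every $L^p$. Its norm from $L^1$ to $L^\infty$ is at most $C/(\nu t)$, with $C$ absolute.

\textup{(2)} Let $F\in L^2$ be a weak solution with $\nu=1$ in $\mathcal Q=(-4,0]\times B(0,2)$, and let $|A|\le1$. Then $|F|\le C\|F\|_{L^1(\mathcal Q)}$ in $(-1,0]\times B(0,1)$. If also $F=\curl A$ and $|F|\le1$ in $\mathcal Q$, then $|\nabla^jA|\le C_j$ and $|\nabla^jF|\le C_j\|F\|_{L^1(\mathcal Q)}$ in the smaller cylinder.
\end{lemma}

The last lemma is only used qualitatively.

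\begin{lemma}\label{lem:qual}
Let $\omega_0\in L^\infty_c$ and fix $\nu>0$. Then $U$ is smooth for $t>0$, the map $t\mapsto U(t)\in L^\infty$ is bounded and continuous on $(0,1]$, and $\omega\in L^\infty(0,1;L^1)$.
\end{lemma}

\begin{proof}
We have $U_0\in L^2\cap L^\infty$. The classical $L^p$ theory gives smoothness and continuity for $t>0$, and shows that $t^{1/4}\|U\|_{L^\infty}+t^{1/2}\|\nabla U\|_{L^2}$ is bounded. The Stokes semigroup $S(t)$ and the Leray projection $\mathbb P$ satisfy
\begin{gather*}
\|S(t)U_0\|_{L^\infty}\le C\|U_0\|_{L^\infty},\qquad\|S(t)\mathbb P\dv F\|_{L^\infty}\le Ct^{-1/2}\|F\|_{L^\infty}\quad(F\in C_0),\\
\|\curl S(t)U_0\|_{L^1}\le C\|\omega_0\|_{L^1},\qquad\|\nabla S(t)\mathbb PF\|_{L^1}\le Ct^{-1/2}\|F\|_{L^1};
\end{gather*}
see \cite[(1.13), (1.14) and Lemma 2.4]{Abe}. Since $\|U\otimes U\|_{L^\infty}+\|U\cdot\nabla U\|_{L^1}\le Ct^{-1/2}$, Duhamel's formula gives both bounds.
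\end{proof}

\section{Sharpness of the results}\label{app:sharp}

\subsection{Proof of Theorem \ref{thm:sharp}(1)}

We use the cross of Bahouri and Chemin \cite{BC}. Let $z_0=(0,21)$ and
\[
\omega_0=\sgn(x)\sgn(y-21)\mathbf 1_{B(z_0,1)} .
\]
Both $\omega^e$ and $\zeta$ are odd in $x$. After a fixed rescaling of time, the estimates of Section \ref{sec:stab} hold on $[0,T_0]$. Let $z_*(t)$ be the Euler trajectory of $z_0$, which stays on the axis $x=0$. The time $t_1$ will be decreased finitely many times.

We need an expansion of the type used in \cite{KS}. Let $F\in L^1\cap L^\infty(\R^2)$ be odd in $x$, let $A=K*F$, and set
\[
L(\varrho)=\frac1\pi\int_{|z'|>2\varrho}\frac{x'y'}{|z'|^4}F(z_*+z')\,dz' .
\]
For $|z|\le\varrho\le\frac12$,
\begin{equation}\label{KS}
A(z_*+z)-A(z_*)=L(\varrho)(x,-y)+O(\varrho),\qquad A_1(z_*+z)=L(\varrho)x+O\Big(|x|\log\frac{4\varrho}{|x|}\Big).
\end{equation}
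Indeed, the part of $F$ outside $B(z_*,2\varrho)$ generates a field with gradient $\operatorname{diag}(L,-L)$ at $z_*$ and second derivatives $O(1/\varrho)$ in $B(z_*,\varrho)$. The part inside generates a field of size $O(\varrho)$ that is log-Lipschitz at scale $\varrho$. The first component of each field vanishes on the axis. Note also that $|L(\varrho)-L(\varrho')|\le C|\log(\varrho/\varrho')|$.

\smallskip
\emph{Step 1: the Euler flow keeps a logarithmic strain.} Let $L^e$ correspond to $A=U^e$, and use polar coordinates $(r,\theta)$ around $z_*(t)$ in $\{x>0\}$. By \eqref{KS}, Euler trajectories with $r\le\frac12$ satisfy
\begin{equation}\label{angle}
\dot\theta=-L^e(r)\sin2\theta+O(1).
\end{equation}
Fix a small $\eta>0$. As $U^e$ is log-Lipschitz, we can choose $t_1$ so that, for $t\le t_1$, trajectories with $r(0)\le\frac14$ satisfy $r(0)^{1+\eta}\le r(t)\le r(0)^{1-\eta}$, and the others satisfy $r(t)\ge\frac18$. Call $\varrho$ \emph{good} if every trajectory with $\varrho\le r(0)\le\frac14$ and $\pm\theta(0)\ge0$ satisfies $\pm\theta(t)\ge-\pi/8$ for $t\le t_1$. Trivially $\frac13$ is good.

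Suppose that $\varrho$ is good. Then $\omega^e=\sgn\theta$ where $\varrho^{1-\eta}<r<\frac18$ and $|\theta|>\pi/8$. Since $|\omega^e|\le1$ and $\int_{\pi/8}^{\pi/2}\sin2\theta\,d\theta>\int_0^{\pi/8}\sin2\theta\,d\theta$, we get
\begin{equation}\label{strain}
L^e(r)\ge c_0\log(1/r)-C
\end{equation}
for $\varrho^{1-\eta}\le r\le\frac12$, with absolute constants. If $\eta$ is small, the logarithmic Lipschitz bound on $L^e$ then gives $L^e(r)\ge-C$ for $r\ge\varrho^{(1+\eta)^2}$. By \eqref{angle}, trajectories with $\varrho^{1+\eta}\le r(0)\le\frac14$ and $\pm\theta(0)\ge0$ satisfy $\pm\theta(t)\ge-Ct$. So $\varrho^{1+\eta}$ is good, provided $Ct_1\le\pi/8$. By induction every $\varrho$ is good, and \eqref{strain} holds for all $r\le\frac12$.

\smallskip
\emph{Step 2: so does the viscous flow.} For small $t_1$, Section \ref{sec:stab} gives $|U^I-U^e|\le C\eps^{1-\eta/2}$ and $|U-U^I|\le C\eps$ near $z_*(t)$. Put $\varrho=\eps^{1-\eta}$, and let $L^I$ correspond to $A=U^I$. Evaluating the second formula of \eqref{KS} at $z=(\varrho,0)$ for both fields gives $|L^I(\varrho)-L^e(\varrho)|\le C$. The error in that formula is at most $C\eta|x|\log(1/\eps)$ if $|x|\ge\eps^{1+\eta}$, and at most $\eps$ otherwise. Hence, if $\eta$ was chosen small enough and $\eps$ is small,
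\begin{equation}\label{expand}
u\ge\kappa x-C\eps\quad\text{in }B(z_*(t),\varrho)\cap\{x>0\},\qquad\kappa=\frac{c_0}2\log\frac1\eps .
\end{equation}

\smallskip
\emph{Step 3: the strain widens the diffusion layer.} Fix $0<t\le t_1$ and let $r=\eps e^{\kappa t/2}=\eps^{1-c_0t/4}$. We may assume $r\le\eps^{1-\eta/2}$. For $z\in B(z_*(t),r)$ with $x>0$, consider the backward trajectory
\[
dZ_s=-U(t-s,Z_s)\,ds+\sqrt{2\nu}\,dB_s,\qquad Z_0=z .
\]
With probability tending to $1$, $\sup_{s\le t}\sqrt{2\nu}|B_s|\le\eps^{1-\eta/2}$. On this event, Osgood's lemma gives $|Z_s-z_*(t-s)|\le C\eps^{(1-\eta/2)e^{-Ct}}<\varrho$, if $t_1$ is small. If moreover $Z$ does not reach the axis before time $t$, then \eqref{expand} bounds the first coordinate of $Z_t$ and gives
\[
0\le re^{-\kappa t}+C\eps/\kappa+\sqrt{2\nu}\int_0^te^{-\kappa(t-s)}\,dB^1_s .
\]
The last term is a centered Gaussian with standard deviation comparable to $\eps\kappa^{-1/2}$, and the other two terms are $o(\eps\kappa^{-1/2})$. So this inequality fails with probability tending to $\frac12$. For small $\nu$, therefore, $Z$ reaches the axis before time $t$ with probability at least $\frac13$.

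Now $\zeta(t-s,Z_s)$ is a martingale bounded by $1$, and $\zeta=0$ on the axis. Thus $|\zeta(t)|\le\frac23$ on $B(z_*(t),r)$. By Step 1, $\omega^e(t)=1$ on a disc of radius $r/10$ inside this ball. Testing $\curl(U^e-U^I)\ge\frac13$ against a bump function on that disc gives
\[
\|U^I-U^e\|_{L^p}\ge cr^{1+2/p}\ge c\,\nu^{\frac12+\frac1p-\frac{c_0t}8}.
\]
By \eqref{Rred}, the assertion follows with $c_1=c_0/16$. \qed

\subsection{Proof of Theorem \ref{thm:sharp}(2)}

We aim a dipole at the wall, and bound its speed from below in the manner of \cite{ISG}. Fix a smooth $\mu_0\ge0$ of mass $1$ with compact support in $B(0,1)\cap\{x>0\}$. Let $\omega^e$ be the Euler vorticity that is odd in $x$ and initially equals $\mu_0(x,y-n-1)$ for $x>0$. Put $\mu=\omega^e\mathbf 1_{x>0}\ge0$ and
\[
P=\int x\mu,\qquad J=\iint\frac{x+x'}{|z-z'|^2+4xx'}\mu(z)\mu(z'),\qquad a=\frac{4xx'}{|z-z'|^2}.
\]
Suppose that $\supp\mu\subset\{y\ge n/2\}$ on $[0,T]$, with $T\le n^2$. The velocity induced on $\supp\mu$ by the image below the wall is $O(P/n^2)$. By the antisymmetry of $K$,
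\[
P'=O(P/n^2),\qquad\frac d{dt}\int y\mu=-\frac J{2\pi}+O(P/n^2).
\]
In particular $P\le C$. The energy is a constant multiple of $\iint\log(1+a)\mu\mu+O(P^2/n^2)$, and it is conserved. So $\iint\log(1+a)\mu\mu\ge c$ for large $n$.

On the other hand, $\log(1+a)\le Ca^{1/4}\big(\frac a{1+a}\big)^{1/4}$. Since $4xx'\le(x+x')^2$, inequality \eqref{Kinf} and the Cauchy--Schwarz inequality give
\[
\iint a^{1/2}\mu\mu\le CP,\qquad\iint\Big(\frac a{1+a}\Big)^{1/2}\mu\mu\le(2PJ)^{1/2}.
\]
Thus $c\le CP^{3/4}J^{1/4}$, and $J$ is bounded below. Hence $\int y\mu$ decreases at a fixed rate, which forces $T\le Cn$. So the support meets $\{y<n/2\}$ at a time $O(n)$.

The rescaled Euler solutions $n^{2/q}\omega^e(n^{2/q}t,nz)$ have initial data supported in $\{y>1\}$ and bounded in $L^1\cap L^q$. Their supports meet $\{y<\frac12\}$ at times $t_n\le Cn^{1-2/q}\to0$. \qed

\end{document}
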